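\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal N}
\newcommand{\qs}{\eta^{\rm qs}}
\newcommand{\se}{\mathsf e}
\begin{document}

\title{Elasticity length and the size dependence of liquid viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that a liquid undergoes a dynamic crossover when its elasticity length $d_{\rm el}=c\tau$ reaches the system size $L$, and that beyond this point viscosity grows with $L$. We examine this proposal in a three-dimensional lattice liquid whose relaxation events have stress-dependent barriers, obey detailed balance and interact through elastic waves. At any fixed strength of the interaction, we prove that the reduced viscosity approaches a single constant, with a power-law error, once $L$ and $d_{\rm el}$ are both large compared with the cell size $a$. Their ratio does not enter. For weakly fluctuating two-state barriers we also find what remains of the crossover. It is a correction of order $(a/L)^3$, controlled to all orders in the fluctuation, whose leading term is an explicit positive function of $L/d_{\rm el}$.
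\end{abstract}

\maketitle

\section{Introduction}

A viscous liquid flows by local relaxation events (LREs), and each event changes the stress, and hence the barriers, in its surroundings. How far this influence matters is a basic question for elastic theories of the glass transition \cite{review}. Trachenko and Brazhkin \cite{TB} proposed that its range is the elasticity length $d_{\rm el}=c\tau$, where $c$ is the speed of sound and $\tau$ the relaxation time. They argued that a ``feed-forward'' interaction raises the activation barrier as $\ln d_{\rm el}$ until $d_{\rm el}$ reaches the system size $L$. This gives one dynamic crossover at a microscopic value of $d_{\rm el}$, a second at $d_{\rm el}=L$, and a viscosity that increases with $L$ for $L<d_{\rm el}$.

The length $c\tau$ has since been related to the momentum gap of shear waves \cite{gap} and to long-ranged stress correlations \cite{MZF}. A cutoff on the sum over modes gives an $L^{-3}$ law for the storage modulus of confined liquids \cite{ZT}. Dyre has argued that solid-like behaviour ends at a much shorter length \cite{Dyre}. Simulations connect viscosity with shear waves \cite{LME} and find size effects in small samples \cite{Kim}, including a decrease with size at high density \cite{MS}. Interacting LREs have been studied numerically and in mean-field approximations, with instantaneous \cite{OB,EPM} or retarded \cite{KFB} stress transfer, and barrier disorder has been treated in effective-medium theory \cite{SRM}. On the rigorous side, power-law convergence with size is known for reversible particle systems with short-range dynamics \cite{GGM}, and an inverse-volume correction is known for static random media \cite{CJOX}. We know of no result that controls the viscosity when $L$ and $d_{\rm el}$ grow together.

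In this paper we obtain such control for a model containing stress-dependent barriers, long-range elasticity and inertia. We first prove that there is no crossover of finite amplitude at $d_{\rm el}=L$, Eq.~(\ref{main}). The proof needs neither weak coupling nor a closure approximation. We then calculate the crossover that does occur there for weak two-state barrier disorder, Eqs.~(\ref{sharp})--(\ref{Phi}). Its amplitude is the inverse number of cells, and its sign is opposite to that predicted in Ref.~\cite{TB}.

\section{Elasticity length in a lattice liquid}

In this section we define the model. We divide a periodic cube into $N=L^3$ cells, measuring lengths from now on in units of the cell size $a$. Cell $x$ carries a symmetric stress tensor $\sigma_x$, a velocity $v_x$ and a structural label $s_x$ from a finite set. The units of stress and velocity are $(2G_\infty k_BT/a^3)^{1/2}$ and $(k_BT/\rho a^3)^{1/2}$, where $G_\infty=\rho c^2$ is the shear modulus. In equilibrium all variables are independent, and the orthonormal components of $\sigma_x$ and $v_x$ are standard Gaussians. We write $\langle\cdot\rangle$ for the equilibrium average, $(F,G)=\langle FG\rangle/N$ and $\|F\|^2=(F,F)$. The letter $C$ denotes numerical constants.

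Between events the liquid is a linear elastic solid with zero Poisson ratio. With time in units of $\tau$,
\begin{equation}
\dot\sigma=d\,Dv,\qquad \dot v=-d\,D^*\sigma,\qquad d=\frac{c\tau}{a}=\frac{d_{\rm el}}{a},
\label{waves}
\end{equation}
where $(Dv)_{ij}=(\nabla_iv_j+\nabla_jv_i)/\sqrt2$ and $\nabla_i$ is a forward difference. At wave vector $k$ we have $\hat D^*\hat D=|q|^2+qq^*$ with $q_j=e^{ik_j}-1$. In units of $c/a$ the frequencies are therefore $|q|$ (twice) and $\sqrt2|q|$. The generator of this motion is $dA$, where $A=Dv\cdot\partial_\sigma-D^*\sigma\cdot\partial_v$ is antisymmetric.

An LRE adds a plastic strain to one cell, so that $(\sigma_x,s_x)$ jumps. The jumps have a Markov generator $-H_x$, which acts on $(\sigma_x,s_x)$ only and is the same in every cell. Detailed balance makes $H_x$ symmetric. Let $E_x$ be the average over $(\sigma_x,s_x)$, and let $\partial_x=\partial/\partial\sigma_x$. We assume that $H_x$ commutes with the reversal $\sigma_x\to-\sigma_x$ and that, for some $\kappa\ge1$,
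\begin{equation}
1-E_x\le H_x\le\kappa(1-E_x),\qquad
\|\partial_xH_xf\|^2\le\kappa^2\left(\|f\|^2+\|\partial_xf\|^2\right).
\label{ass}
\end{equation}
Thus an isolated cell relaxes within the time $\tau$, and $\kappa$ measures the spread of its rates and their sensitivity to stress. We place no restriction on the size of $\kappa$.

For example, let a cell yield at the rate $w=(\tau/\tau_0)\exp[-V(\sigma,s)/k_BT]$, where $\tau_0$ is the vibration period, and draw its new state from the equilibrium distribution weighted by $w$. Then $H_xf=w\,(f-\langle wf\rangle/\langle w\rangle)$ and $\langle fH_xf\rangle=\min_b\langle w(f-b)^2\rangle$. Choosing $\tau$ so that $\inf w=1$, we see that our assumptions hold for any bounded Lipschitz barrier that is even in $\sigma$. This includes the feed-forward law $V=V_0+q_a|\sigma|$, saturating at an arbitrarily large stress, with either sign of $q_a$. Raising $V_0$ increases $d$ at fixed $\kappa$.

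Let $H=\sum_xH_x$ and $\Sigma=\sum_x\se\cdot\sigma_x$, where $\se$ is a traceless unit tensor. In units of $G_\infty\tau$, the Green--Kubo viscosity is
\begin{equation}
\eta_L(d)=\lim_{z\downarrow0}(\Sigma,u_z),\qquad u_z=(z+H-dA)^{-1}\Sigma .
\label{GK}
\end{equation}

\section{Independent and quasi-static relaxation}

We begin with the two extremes of slow and fast stress transfer. Put $H_z=z+H$. The parts $f$ and $g$ of $u_z$ that are even and odd in $v$ satisfy $H_zf=\Sigma+dAg$ and $H_zg=dAf$. These are the Euler equations of two standard variational principles \cite{var}:
\begin{align}
(\Sigma,u_z)&=\max_f\left[2(\Sigma,f)-(f,H_zf)-d^2(Af,H_z^{-1}Af)\right]\label{max}\\
&=\min_g\left[\left(\Sigma+dAg,H_z^{-1}(\Sigma+dAg)\right)+(g,H_zg)\right].\label{min}
\end{align}
By Eq.~(\ref{max}), $\eta_L(d)$ does not increase with $d$. Its largest value belongs to independent cells, $d=0$. This value does not depend on $L$ and is at most 1.

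Let $P$ be the orthogonal projection of stress fields on the range of $D$, and let $Q=1-P$. The field $Q\sigma$ is in mechanical equilibrium and is conserved by Eq.~(\ref{waves}). Away from the origin, the kernel of $Q$ is the Eshelby $1/r^3$ kernel. Let $\Gamma$ be the conditional average at given $(Q\sigma,s)$. We define the quasi-static viscosity by
\begin{equation}
\qs_L=\max_{F=\Gamma F}\left[2(\Sigma,F)-(F,HF)\right].
\label{qs}
\end{equation}
The maximizer $\chi$ of zero mean is unique, so it is translation invariant and odd in $\sigma$. It satisfies
\begin{equation}
\Gamma r=0,\qquad r=\Sigma-H\chi,\qquad \qs_L=(\Sigma,\chi)=(\chi,H\chi).
\label{euler}
\end{equation}
Since $\Gamma\Sigma=\Sigma$ and $A\chi=0$, the trial functions $\Sigma/\kappa$ in Eq.~(\ref{qs}) and $\chi$ in Eq.~(\ref{max}) give
\begin{equation}
1/\kappa\le\qs_L\le\eta_L(d)\le1 .
\label{easy}
\end{equation}
These elementary bounds leave room for the viscosity to change by a factor $\kappa$ at $d=L$. The next two sections exclude such a change.

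We shall have to deal with functions of $v$ alone, which the events do not relax. Let $E=\prod_xE_x$ project on them. In normal modes, $A=\sum_\mu\omega_\mu(v_\mu\partial/\partial\sigma_\mu-\sigma_\mu\partial/\partial v_\mu)$. For a function $\phi(v)$, with subscripts denoting derivatives,
\[
A^2\phi=-\Omega\phi+\sum_{\mu\nu}\omega_\mu\omega_\nu(\sigma_\mu\sigma_\nu-\delta_{\mu\nu})\phi_{\mu\nu},\qquad
\Omega\phi=\sum_\mu\omega_\mu^2(v_\mu\phi_\mu-\phi_{\mu\mu}).
\]
Gaussian integration by parts gives $\sum\omega_\mu^2\omega_\nu^2\|\phi_{\mu\nu}\|^2\le\|\Omega\phi\|^2$. Hence
\begin{equation}
EA^2\phi=-\Omega\phi,\qquad \|A^2\phi\|\le\sqrt3\,\|\Omega\phi\|,
\label{boch}
\end{equation}
an estimate familiar from kinetic theory \cite{DMS}. At finite $L$, $\Omega$ has a bounded inverse on functions of zero mean that do not depend on the total momentum.

This also shows that the limit (\ref{GK}) exists. From $(u_z,H_zu_z)=(\Sigma,u_z)$ we have $\|(1-E)u_z\|\le1$. Pairing the equation for $u_z$ with $A\Omega^{-1}Eu_z$ and using Eq.~(\ref{boch}) bounds $\|Eu_z\|$ as $z\to0$ at fixed $L$ and $d>0$. The $z$ derivative of $(\Sigma,u_z)$, whose modulus is at most $\|u_z\|^2$, is therefore bounded.

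\section{Range of the elastic interaction}

In this section we show that $\chi$ and $r$ are dominated by compact groups of cells, although the quasi-static interaction has infinite range.

We expand functions of $(\sigma,s)$ in products of Hermite polynomials of $\sigma$ and orthonormal functions of each $s_x$, one of which is the constant. A term of degree $n$ is a symmetric tensor with $n$ indices, which we call quanta. A matrix $M$ acting on stress fields defines the operator $\Gamma(M)=M^{\otimes n}$ on $n$ quanta, and $\Gamma=\Gamma(Q)$ \cite{Janson}. A cell is \emph{marked} if it carries a nonconstant function of $s_x$. The \emph{support} of a term consists of the marked cells and the cells holding quanta.

The operator $\cN=\sum_x(1-E_x)$ counts the cells in the support. The operator $H$ preserves the support, and $\cN\le H\le\kappa\cN$. Let $\Pi_R$ keep the supports of diameter at most $R$ in the maximum norm. On functions of zero mean we define $\|F\|_\pm=\|\cN^{\pm1/2}F\|$. Then $\|HF\|_-\le\kappa\|F\|_+$ and $\|\chi\|_+\le1$.

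\subsection{Number of cells}

We first show that for any matrix $0\le M\le1$ and any $F$ of zero mean,
\begin{equation}
\|\cN\,\Gamma(M)F\|\le C\|\cN F\| .
\label{number}
\end{equation}
Let $J_x=[\partial_x,\Gamma(M)]=\Gamma(M)((M-1)\partial)_x$ and $J_{xy}=[\partial_x,J_y]$. On quanta that are eigenvectors of $M$ with eigenvalues $m_i$,
\begin{equation}
\sum_xJ_x^*J_x=\sum_i(1-m_i)^2\prod_{l\ne i}m_l^2\le1,\qquad
\sum_{xy}J_{xy}^*J_{xy}=\sum_{i\ne j}(1-m_i)^2(1-m_j)^2\prod_{l\ne i,j}m_l^2\le2 .
\label{J}
\end{equation}
Indeed, without the squares these sums are the probability of exactly one failure, and twice that of exactly two, in independent trials.

Write $F^x=(1-E_x)F$ and $F^{xy}=(F^x)^y$, so that $\|\cN F\|^2=\sum_x\|F^x\|^2+\sum_{x\ne y}\|F^{xy}\|^2$. The function $\Gamma(M)E_xF$ does not depend on $s_x$, and its gradient $\partial_x$ equals $J_xE_xF$. We apply the Gaussian Poincar\'e inequality in $\sigma_x$, and likewise in $\sigma_y$. For $G=\Gamma(M)F$ this gives
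\begin{align*}
\|G^x\|&\le\|F^x\|+\|J_xE_xF\|,\\
\|G^{xy}\|&\le\|F^{xy}\|+\|J_xE_xF^y\|+\|J_yE_yF^x\|+\|J_{xy}E_xE_yF\| .
\end{align*}
Now substitute $E_xF=F-F^x$, $E_xF^y=F^y-F^{xy}$ and $E_xE_yF=F-F^x-F^y+F^{xy}$, square, and sum. Any index carried only by $J$ is summed by Eq.~(\ref{J}). What remains is at most $C(\|F\|^2+\|\cN F\|^2)$, which proves Eq.~(\ref{number}).

\subsection{Truncation of the Eshelby kernel}

The spectrum of $DD^*$ lies in $[0,24]$. For an integer $\ell\ge1$ put $m=\lfloor\ell/2\rfloor+1$ and
\[
Q_\ell=p(DD^*),\qquad p(24\sin^2\vartheta)=\left(\frac{\sin m\vartheta}{m\sin\vartheta}\right)^4 .
\]
The polynomial $p$ has degree at most $\ell$, so $Q_\ell$ has range at most $\ell$. Also $Q\le Q_\ell\le1$, and the symbol of $B=Q_\ell-Q$ is at most $\min[1,C(\ell|k|)^{-4}]\,\hat P(k)$.

Let $f$ be a stress field supported in a cube of radius $R\ge1$, which we centre at the origin. Write $\hat f(k)=\sum_xe^{-ik\cdot x}f_x$, and $|f|$ for the Euclidean norm over the lattice. We claim that
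\[
|\widehat{Pf}(k)|\le CR^{3/2}|Pf| .
\]
For $R\ge L/10$ this is the Cauchy--Schwarz inequality. Otherwise take $u_x=\varphi_x(e^{ik\cdot x}-1)b$. Here $b$ is a unit vector, and $\varphi$ is a cutoff with gradient $O(1/R)$, equal to 1 within radius $R+1$ and to 0 beyond $2R+2$. On the support of $f$, $Du=e^{ik\cdot x}\hat D(k)b$. Moreover, $Du\cdot f=Du\cdot Pf$ and $|Du|\le C|k|R^{3/2}$. The claim follows because $|\hat D(k)b|\ge2|k|/\pi$.

Summing over $k\ne0$, we find for such fields
\begin{equation}
f\cdot Bf\le\delta\,f\cdot Pf,\qquad \delta=C(R/\ell)^3 .
\label{one}
\end{equation}

We need a similar bound for any number of quanta. Let $S=\Gamma(Q_\ell)-\Gamma$. All the matrices involved commute, so on $n$ quanta
\begin{equation}
0\le S^2\le S\le\sum_iB_i\prod_{l\ne i}(Q_\ell)_l ,
\label{tele}
\end{equation}
where a subscript indicates the quantum acted on. Suppose $\delta\le1/2$. Since $P=B+1-Q_\ell$, Eq.~(\ref{one}) gives $B\le2\delta(1-Q_\ell)$ as quadratic forms on the cube. If all quanta lie in a fixed cube of radius $R$, the right side of Eq.~(\ref{tele}) is therefore at most $2\delta$, because $\sum_i(1-m_i)\prod_{l\ne i}m_l\le1$.

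Now let $F=\Pi_RF$ be translation invariant. The operator $S$ preserves the degree and the marked cells, so three kinds of terms can be treated separately.
\begin{itemize}
\item If a cell is marked, all quanta lie in the cube around it, and the bound $2\delta$ applies.
\item If no cell is marked and $n=1$, the term is a uniform stress, and $S$ annihilates it.
\item If no cell is marked and $n\ge2$, we bound the term $i=1$ of Eq.~(\ref{tele}) by $B_1$ and fix the positions of the other quanta. In the terms $i\ge2$ we replace $(Q_\ell)_1$ by 1 and fix the position of the first quantum. In both cases the remaining quanta lie in a fixed cube, and the total is at most $3\delta$.
\end{itemize}
Hence $\|SF\|\le C(R/\ell)^{3/2}\|F\|$. For $\delta>1/2$ this is trivial.

By Eq.~(\ref{number}) and its adjoint, $\cN^\zeta S\Pi_R\cN^{-\zeta}$ and $\cN^\zeta\Gamma\cN^{-\zeta}$ are bounded by $C$ for ${\rm Re}\,\zeta=\pm1$. The three-lines theorem gives, for translation-invariant $F$ of zero mean,
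\begin{equation}
\|\Gamma F\|_\pm\le C\|F\|_\pm,\qquad
\|(\Gamma(Q_\ell)-\Gamma)\Pi_RF\|_\pm\le C(R/\ell)^{3/4}\|F\|_\pm .
\label{trunc}
\end{equation}

\subsection{Decay of $\chi$ and $r$}

We now use a weighted form of the argument of Meyers \cite{Meyers}. Let $\Delta_0=\Pi_1$ and $\Delta_j=\Pi_{2^j}-\Pi_{2^{j-1}}$. The operator $\Gamma(Q_\ell)$ increases a diameter by at most $2\ell$. For $j\ge i+3$ and $\ell=2^{j-3}$ we thus have $\Delta_j\Gamma(Q_\ell)\Delta_i=0$. By Eq.~(\ref{trunc}), $\Delta_j\Gamma\Delta_i$ then has norm at most $C2^{-3|i-j|/4}$ in both norms $\|\cdot\|_\pm$. Taking adjoints covers $j\le i-3$, and the boundedness of $\Gamma$ covers the other cases.

Let $W=\sum_j2^{\alpha j}\Delta_j$ with $0<\alpha\le1/2$. In the norm $\|\cdot\|_+$, the operator $U=W\Gamma W^{-1}-W^{-1}\Gamma W$ is bounded by
\[
C\sum_{j\ge1}2^{-3j/4}\left(2^{\alpha j}-2^{-\alpha j}\right)\le C\alpha .
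\]
The weight $W$ commutes with $H$, and $W\Sigma=\Sigma$. Using $\Gamma\chi=\chi$ and Eq.~(\ref{euler}), we obtain
\[
\|W\chi\|_+^2\le(W\chi,HW\chi)=\qs_L-(Wr,UW\chi)\le1+C\alpha\left(1+\kappa\|W\chi\|_+\right)\|W\chi\|_+ .
\]
We choose $\alpha=b_0/\kappa$ with a small numerical constant $b_0$. Then $\|W\chi\|_+\le2$ and $\|Wr\|_-\le3\kappa$.

The degree $n$ is controlled in a similar way. On a given support, $K=H\cN^{-1}$ is an average of operators $H_x$, and $1\le K\le\kappa$. Since $\|(1+n)^{1/2}F\|^2=\|F\|^2+\sum_x\|\partial_xF\|^2$, Eq.~(\ref{ass}) shows that $K$ is bounded by $C\kappa$ in this norm. Splitting $F$ at degree $n_0$ shows that the same holds when $1+n$ is replaced by the bounded weight $Z=\min(1+n,n_0)$.

By symmetry and interpolation, $\|Z^\zeta KZ^{-\zeta}\|\le C\kappa$ for $|{\rm Re}\,\zeta|\le1/2$. The Schwarz lemma then gives $\|Z^\alpha KZ^{-\alpha}-K\|\le C\kappa\alpha$. The weight $Z$ commutes with $\Gamma$ and $\cN$, so $(r,Z^{2\alpha}\chi)=0$, and
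\[
(1-C\kappa\alpha)\|Z^\alpha\chi\|_+^2\le(H\chi,Z^{2\alpha}\chi)=(\Sigma,Z^{2\alpha}\chi)\le2 .
\]
For small $b_0$ this yields $\|Z^\alpha\chi\|_+\le2$ and $\|Z^\alpha r\|_-\le C\kappa$, uniformly in $n_0$.

Let $\chi_R$ and $r_R$ contain only the terms whose diameter and degree are both at most $R$. We have shown that, for every $L$,
\begin{equation}
\|\chi-\chi_R\|_+\le CR^{-\alpha},\qquad \|r-r_R\|_-\le C\kappa R^{-\alpha},\qquad \alpha=b_0/\kappa .
\label{local}
\end{equation}

\section{Is there a second dynamic crossover?}

We can now derive our main result. \emph{There are numerical constants $b,C>0$ with the following property. For every event dynamics satisfying the assumptions made at Eq.~(\ref{ass}), there is a number $\eta_*\in[1/\kappa,1]$ such that, for all $L\ge2$ and $d\ge1$,}
\begin{equation}
|\eta_L(d)-\eta_*|\le C\kappa^3\,[\min(L,d)]^{-b/\kappa}.
\label{main}
\end{equation}
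By Eq.~(\ref{easy}) we may assume that $\min(L,d)$ exceeds any given numerical constant. We first compare quasi-static liquids of different sizes, and then restore the waves.

\subsection{Dependence on size}

Consider two sizes $L$ and $L'$. Put $\ell=\lfloor\min(L,L')/16\rfloor$, $R=\lfloor\ell^{1/2}\rfloor$, and let $F=\chi_R$ for size $L$. This is a sum of translates of a local function, and the same local function defines $F'$ for size $L'$. All supports in $F$ and $\Gamma(Q_\ell)F$ have diameter below $\min(L,L')/4$. Consequently the bracket in Eq.~(\ref{qs}), and the norms $\|F\|_+$ and $\|F-\Gamma(Q_\ell)F\|_+$, do not change when $F$ is replaced by $F'$.

We apply Eq.~(\ref{trunc}) in both systems. Since $F-\Gamma F=(1-\Gamma)(\chi_R-\chi)$, Eq.~(\ref{local}) gives
\[
\|F'-\Gamma F'\|_+\le\|F-\Gamma F\|_++C(R/\ell)^{3/4}\le CR^{-\alpha}.
\]
On bounded sets, the bracket in Eq.~(\ref{qs}) is Lipschitz in $\|\cdot\|_+$ with constant $C\kappa$. The trial function $\Gamma F'$ therefore gives $\qs_{L'}\ge\qs_L-C\kappa R^{-\alpha}$. Exchanging $L$ and $L'$, we conclude that $\qs_L$ has a limit $\eta_*$, and
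\begin{equation}
|\qs_L-\eta_*|\le C\kappa L^{-\alpha/2}.
\label{size}
\end{equation}

\subsection{Dispersal of elastic waves}

Let $M_t=\cos(t\sqrt{DD^*})$. Under the flow $e^{tA}$, the stress becomes $M_t\sigma$ plus an independent Gaussian field. For functions of $(\sigma,s)$ we thus have $(F,e^{tA}F)=(F,\Gamma(M_t)F)$ \cite{Janson}. We need the estimate
\begin{equation}
|(M_t-Q)_{xy}|\le Ct^{-1/6},\qquad 0<t\le L .
\label{disp}
\end{equation}

For $t\le1$ it is trivial. For $t>1$, the matrix element is an average over $k\ne0$ of terms $\exp(ik\cdot(x-y)\pm it\omega)$, with $\omega=|q|$ or $\sqrt2|q|$, multiplied by polarization projectors. Fix $k_2,k_3$ with $\beta=|q_2|^2+|q_3|^2>0$; the omitted line has weight $L^{-2}$. The projectors are bounded rational functions of $e^{ik_1}$ of fixed degree, so their variation in $k_1$ is uniformly bounded. They can be removed by summation by parts. Next, $|\partial|q|/\partial k_1|\le1$ and
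\[
|q|^3\,\partial^2|q|/\partial k_1^2=\beta\cos k_1-(1-\cos k_1)^2 .
\]
This quadratic in $\cos k_1$ exceeds $t^{-2/3}$ in modulus outside a bounded number of intervals of total length $Ct^{-1/6}$.

On the remaining intervals we use van der Corput's inequality \cite{KN}: if $|\theta''|\ge\lambda>0$ on $[j_1,j_2]$, then
\[
\Big|\sum_{j=j_1}^{j_2}e^{2\pi i\theta(j)}\Big|\le\left(|\theta'(j_2)-\theta'(j_1)|+2\right)\left(4\lambda^{-1/2}+3\right).
\]
With $k_1=2\pi j/L$, the first factor is bounded because $t\le L$, and we can take $\lambda=t^{1/3}/(CL^2)$. The sum over $k_1$ is at most $CLt^{-1/6}$, which proves Eq.~(\ref{disp}).

Now take $F=r_R$ with $R<L/4$. Choosing one support from each translation class, we write $F=\sum_xf_x$. Here $f_x$ is a translate of $f_0$, depends on the cube of radius $R$ around $x$, and has $\langle f_0^2\rangle=\|F\|^2$. Let $m_x\le1$ be the larger of the norms of the blocks of $M_t$ and $Q$ that connect the cubes around $0$ and $x$. Both matrices are contractions, so summing their squared entries gives $\sum_xm_x^2\le CR^6$. By Eq.~(\ref{disp}) and telescoping, the part of $f_0$ of degree $n\le R$ satisfies
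\[
|\langle f_0(\Gamma(M_t)-\Gamma)f_x\rangle|\le CnR^3t^{-1/6}m_x^{n-1}\langle f_0^2\rangle .
\]
Terms with marked cells contribute only for the $CR^3$ values of $x$ at which the cubes overlap. Unmarked terms with $n=1$ add up to a uniform stress and contribute nothing. Terms with $n=2$ are absent because $r$ is odd. For $n\ge3$ we use the bound on $\sum m_x^2$. Altogether,
\begin{equation}
|(F,e^{tA}F)-\|\Gamma F\|^2|\le CR^{10}t^{-1/6}\|F\|^2,\qquad
\|F\|^2\le CR^3\|r\|_-^2\le C\kappa^2R^3 .
\label{corr}
\end{equation}

\subsection{Dependence on the elasticity length}

We use this decay to build a trial function for Eq.~(\ref{min}). For $t_0\le L$ define
\[
g_0=\int_0^{t_0}\Big(1-\frac t{t_0}\Big)e^{tA}F\,{\rm d}t,\qquad
h=\frac1{t_0}\int_0^{t_0}e^{tA}(F-\Gamma F)\,{\rm d}t .
\]
Since $\Gamma F$ is conserved by the flow, $Ag_0=h+\Gamma F-F$. Equation (\ref{corr}) gives $\|h\|^2\le C\kappa^2R^{13}t_0^{-1/6}$.

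The part $Eh=EAg_0$ depends only on velocities, and would make Eq.~(\ref{min}) diverge as $z\to0$. It has zero mean and does not involve the total momentum. We can therefore cancel it by adding $g_1=A\phi$ with $\phi=\Omega^{-1}Eh$. By Eq.~(\ref{boch}),
\[
E(h+Ag_1)=0,\qquad \|h+Ag_1\|\le3\|h\| .
\]
Also $\|g_1\|^2=(\phi,\Omega\phi)=(\phi,Ag_0)=-(g_1,g_0)$, so $\|g_1\|\le\|g_0\|\le t_0\|F\|$. The flow preserves the marked cells and the total degree in $(\sigma,v)$. Hence $\cN\le CR^3$ on every term of $g_0$, while $\cN g_1=g_1$.

For $g=(g_0+g_1)/d$, Eq.~(\ref{euler}) gives
\[
\Sigma+dAg=H\chi+(1-\Gamma)(r-r_R)+(h+Ag_1).
\]
Each of the three terms is annihilated by $E$, and on such functions $H_z^{-1}\le H^{-1}\le\cN^{-1}\le1$. Equations (\ref{min}), (\ref{trunc}) and (\ref{local}) yield
\[
\eta_L(d)\le\left[(\qs_L)^{1/2}+C\kappa R^{-\alpha}+C\kappa R^{13/2}t_0^{-1/12}\right]^2+C\kappa^3R^6\,\frac{t_0^2}{d^2}.
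\]
We choose $t_0=[\min(L,d)]^{1/2}$ and $R=\lfloor t_0^{1/100}\rfloor$. Together with Eq.~(\ref{easy}), this gives
\[
0\le\eta_L(d)-\qs_L\le C\kappa^3[\min(L,d)]^{-\alpha/200}.
\]
Combining this with Eq.~(\ref{size}) proves Eq.~(\ref{main}).

Equation (\ref{main}) distinguishes between the two crossovers of Ref.~\cite{TB}. The passage from independent to elastically coupled events can change the reduced viscosity. To any given accuracy, however, this change is complete at a value of $d$ that does not grow with $L$. Large samples with $d\ll L$, $d=L$ and $d\gg L$ all have the same limiting reduced viscosity. In particular, the effective barrier contains no term proportional to $\ln L$, and $\eta_{L'}(d)/\eta_L(d)\to1$ however $L$, $L'$ and $d$ tend to infinity.

\section{Magnitude and sign of the system size effect}

In this section we calculate what does happen at $d=L$, for a liquid with two equally likely local structures $s_x=\pm1$. The structure of a cell is redrawn at rate 1, and its stress is redrawn at rate $1+\epsilon s_x$:
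\[
H_x=(1+\epsilon s_x)(1-E_x^\sigma)+(1-E_x^s).
\]
Here $E_x^\sigma$ and $E_x^s$ average over one variable each. For $|\epsilon|<1$ this satisfies Eq.~(\ref{ass}) after the unit of time is changed by the factor $1-|\epsilon|$.

We show the following. \emph{There is a numerical constant $\epsilon_0>0$ such that for $|\epsilon|\le\epsilon_0$ and $d\ge1$ the limit $\eta_\infty(d)$ exists, and for all $L\ge2$}
\begin{equation}
|\eta_L(d)-\eta_\infty(d)|\le C\epsilon^2L^{-3}\min(1,d/L).
\label{sharp}
\end{equation}
\emph{Moreover, let $\eta$ be averaged over five orthonormal shears $\se$, and let $L\to\infty$ at fixed $y=L/d$. Then, with $O(\epsilon^4)$ uniform in $L$ and $d$,}
\begin{equation}
\eta_L(d)-\eta_\infty(d)=L^{-3}\left[\epsilon^2\Phi(y)+O(\epsilon^4)+o(1)\right],
\label{scal}
\end{equation}
\begin{equation}
\Phi(y)=\frac{y^2}{60\pi}\sum_{{\bf n}\in\mathbb Z^3\setminus0}\frac{6e^{-\sqrt2\,y|{\bf n}|}+e^{-y|{\bf n}|}}{|{\bf n}|}.
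\label{Phi}
\end{equation}

\subsection{Expansion in graphs}

Functions linear in $(\sigma,v)$ now form an invariant space. Consider terms with $m$ marked cells at $\epsilon=0$. The stress part decays at rate $1+m$ and the velocity part at rate $m$. Eliminating the velocity gives the stress propagator $[z+1+m+d^2DD^*/(z+m)]^{-1}$, whose norm is at most 1. The perturbation multiplies $\sigma_x$ by $\epsilon s_x$.

The series in $\epsilon$ therefore converges uniformly in $z$, and we may let $z\to0$ term by term:
\[
\eta_L=1+\sum_{n=2,4,\dots}\epsilon^n\eta_L^{(n)} .
\]
Odd orders vanish because every mark must eventually be removed. The propagators become $G_m/(1+m)$, where
\[
G_m=1-D\left[m(m+1)/d^2+D^*D\right]^{-1}D^*\qquad(m\ge1).
\]
We may put $G_0=1$, since without marks translation invariance forces $k=0$. The eigenvalues of $\hat D^*\hat D$ are comparable to $k^2$, so uniformly in $m$ and $d\ge1$,
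\begin{equation}
|\partial_k^\gamma\hat G_m(k)|\le C(|k|+1/d)^{-|\gamma|},\qquad|\gamma|\le8 .
\label{symbol}
\end{equation}

Let the marks be at distinct cells $x_1,\dots,x_m$. Multiplication by $s_x$ either removes mark $i$, with the factor $\delta_{xx_i}$, or adds a mark at $x$, with the factor $1-\sum_i\delta_{xx_i}$. This gives $2m+1$ terms, while the preceding propagator carries the weight $1/(1+m)$. Hence $\eta_L^{(n)}$ is a sum of connected graphs with total absolute weight at most $2^n$. Their nodes are the vertices identified by the Kronecker symbols, and they have $n-1$ edges $G_m$. The positions of all nodes but one are summed freely. Fixing the tensor indices costs a further factor $C^n$.

In Fourier space, a graph is the average of the product of its symbols over all conserved flows of wave vector. An edge whose removal disconnects the graph carries $k=0$. We contract it, leaving a constant factor. Two edges that form a cut carry the same $k$ up to sign. We contract one and multiply its symbol into the other. Repeating these steps leaves a graph in which \emph{every cut has at least three edges}. Its symbols obey Eq.~(\ref{symbol}), with constants whose product is at most $C^n$.

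\subsection{Bound at every order}

We use the multiscale method of constructive field theory \cite{Riv}. With smooth cutoffs, split each symbol into shells $|k|\sim2^{-j}$, $j\ge0$, ending with the ball $|k|\lesssim2^{-j}$ at $2^j\sim d$. By Eq.~(\ref{symbol}), piece $j$ has a kernel bounded by
\begin{equation}
C2^{-3j}(1+2^{-j}|x|)^{-8}.
\label{kernel}
\end{equation}
In a finite system the kernels are periodized. If $d>L$, we end the decomposition for the finite system at $2^j\sim L$, with a ball containing no allowed wave vector except zero. In that ball we replace the symbol by its value at zero, so Eq.~(\ref{kernel}) still holds. In all cases a piece has absolute sum at most $C$ and maximum at most $C2^{-3j}$.

Assign a scale $j_l$ to every edge $l$, and let $j$ be the largest. Choose a spanning tree that minimizes the sum of its scales. Summing over positions along the tree, and bounding the other edges by their maxima, gives
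\[
C^n\prod_{l\notin{\rm tree}}2^{-3j_l}.
\]
For $1\le i\le j$, let $e_i\ge1$ be the number of edges with $j_l\ge i$, and let $\nu_i$ be the number of components left when they are removed. By minimality, exactly $e_i-\nu_i+1$ of these edges lie outside the tree. If $\nu_i\ge2$, at least three edges leave each component, so $3\nu_i\le2e_i$. Both in this case and for $\nu_i=1$,
\[
3(e_i-\nu_i+1)\ge e_i+2 .
\]
Summing over $i$ shows that the assignment contributes at most $C^n2^{-2j}\prod_l2^{-j_l}$. All assignments with largest scale $j$ therefore contribute at most $C^n2^{-3j}$.

If $d>L$, the scales $2^j\gtrsim L$ thus give at most $C^nL^{-3}$ in either the finite or the infinite system. At all other scales the pieces are the same in the two systems. The difference then consists of terms in which some cycle winds around the box. Such a cycle has an edge of length at least $L/n$. Four of the eight powers in Eq.~(\ref{kernel}) supply the factor $n^4(2^j/L)^4$, and the other four suffice for the tree estimate. We sum $C^n2^jL^{-4}$ over $2^j\lesssim\min(L,d)$ and obtain
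\[
|\eta_L^{(n)}-\eta_\infty^{(n)}|\le C^nL^{-3}\min(1,d/L).
\]
This proves Eq.~(\ref{sharp}) and the bound $O(\epsilon^4)$ in Eq.~(\ref{scal}).

\subsection{The crossover function}

The lowest order is $\eta_L^{(2)}=(2N)^{-1}\sum_k\se\cdot\hat G_1(k)\se$. By the last estimate, scales $2^j\le\delta L$ contribute at most $C\delta L^{-3}$ to its size dependence. The same is true for the continuum symbol, in which $q=ik$. On the remaining scales, at fixed $y$ and $\delta$, the lattice symbol converges to the continuum one with all derivatives as a function of $kL$. Letting $L\to\infty$ and then $\delta\to0$, we may use the continuum symbol.

The two transverse stress modes are traceless, and the longitudinal mode has traceless weight $2/3$. The average of $\se\cdot\hat G_1\se$ over the five shears is therefore
\[
\frac15\left[\frac73+\frac2{1+d^2k^2/2}+\frac{2/3}{1+d^2k^2}\right].
\]
By Poisson summation, the finite-size correction is the sum of the corresponding real-space kernel over the points $L{\bf n}\ne0$. The kernel of $(1+\xi^2k^2)^{-1}$ is $e^{-|x|/\xi}/(4\pi\xi^2|x|)$. Inserting $\xi=d/\sqrt2$ and $\xi=d$ gives Eq.~(\ref{Phi}).

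The function $\Phi$ is positive. It is exponentially small for $L\gg d$, and tends to $4/15$ for $L\ll d$, where the sum becomes an integral. Thus $d_{\rm el}$ is the length at which a size effect sets in, as proposed in Ref.~\cite{TB}. But at any fixed $L/d$, and for sufficiently weak disorder, a large finite sample is \emph{more} viscous than the infinite one, and only by an amount of order $1/N$.

\section{Relation to experiment}

Reference \cite{TB} reports that cold honey is about 40\% more viscous in a 50 mm container than in a 10 mm one. For $a=1$ nm and a 10 mm sample, the factor $L^{-3}$ in Eq.~(\ref{sharp}) is $10^{-21}$.

Walls can give a larger effect than periodic boundaries. In the quasi-static regime its sign follows, at any $\kappa$, from the partition argument that Huet used for composites \cite{Huet}. We represent rigid walls by setting $v=0$ on lattice planes. Adding such planes divides a container of side $5L$ into independent containers of side $L$. It also reduces the range of $D$, and so enlarges the trial space in Eq.~(\ref{qs}). Hence $\qs_{5L}\le\qs_L$ for rigid containers. Neither calculation produces the reported increase, and we offer no explanation of that measurement.

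Our results have definite limits. Equation (\ref{main}) holds for every $\kappa$, but its exponent is small and is not expected to be optimal. It is an asymptotic statement at a given spread of $V/k_BT$, and does not give a useful numerical bound for a particular liquid near the glass transition. The sharp $L^{-3}$ law has been proved only for the two-state liquid at small $\epsilon$. Finally, the model has harmonic elasticity and no convection of momentum, and its events relax all components of the local stress, including the pressure.

\section{Summary}

We have studied the viscosity of a liquid of reversible, stress-dependent relaxation events coupled by elastic waves. At any fixed strength of the coupling, the limits of large system size and large elasticity length commute, with a power-law error. The viscosity therefore has no crossover of finite amplitude at $d_{\rm el}=L$. For weak two-state barrier disorder, the remaining size effect is of order $(a/L)^3$ and is cut off when $L$ exceeds $d_{\rm el}$. Its leading term is given by the positive function (\ref{Phi}).

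\end{document}
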